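\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28truemm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Porous medium equation in moving thin domains]{Thin-film limit of the porous medium equation around moving sets with junctions and changes of topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

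\begin{abstract}
We study the equation $\partial_t\rho=\Delta\rho^m$, $m\geq1$, with the mass conserving boundary condition in a thin domain which collapses onto a moving set. For all nonnegative integrable data we prove strong convergence to the unique solution of a limit equation. This justifies the formal derivation of Miura, Giga, and Liu, which was open even for smooth hypersurfaces. The limit set may have any codimension, as well as boundaries, junctions, and cusps: every compact subanalytic family is covered, outside finitely many times. We also show that the convergence persists past a singular time if the limit solution does not concentrate, however the thin domain is cut and glued near the singularity, and we verify this condition for saddle points of level sets and for a class of type I singularities. For smooth hypersurfaces we obtain an error estimate of optimal order for every $m$.
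\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings and main results}
Let $1\leq k\leq n-1$ and $m\geq1$. For $t$ in an interval $I=[t_0,t_1]$, let $\Gamma(t)\subset\R^n$ be a given compact $k$-dimensional set and $\Omega_\e(t)$ an open set of thickness of order $\e$ around it. We consider nonnegative solutions to
\begin{align}\label{E:Thin}
\left\{\begin{alignedat}{2}
\partial_t\rho^\e-\Delta(\rho^\e)^m&=0&\quad&\text{in }\Omega_\e(t),\\
\partial_{\nu_\e}(\rho^\e)^m+V_\e\rho^\e&=0&\quad&\text{on }\partial\Omega_\e(t),
\end{alignedat}\right.
\end{align}
where $\nu_\e$ is the outer unit normal and $V_\e$ the outer normal velocity of the boundary. The boundary condition says that no mass crosses $\partial\Omega_\e(t)$. We write
\[
\mu_t^\e=\e^{k-n}\,dx\,\llcorner\,\Omega_\e(t),\qquad \mu_t=g(\cdot,t)\,\Hm^k\,\llcorner\,\Gamma(t),
\]
where $g$ is the rescaled volume of the cross section. On the smooth part of $\Gamma(t)$, the expected limit equation is
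\begin{align}\label{E:Limit}
\partial^\circ(g\eta)-g(\bV\cdot\bH)\eta-\dv_\Gamma(g\nabla_\Gamma\eta^m)=0.
\end{align}
Here $\bV$ is the normal velocity vector, $\bH$ the mean curvature vector, and $\partial^\circ=\partial_t+\bV\cdot\nabla$. Where several sheets with outer conormals $n_i$ meet along an edge of velocity $w$, one asks that $\eta$ be continuous and that the fluxes $g(\nabla_\Gamma\eta^m+\eta w)\cdot n_i$ add up to zero. These conditions are contained in the weak formulation of Section \ref{S:Pre}. In Section \ref{S:Est} we show that \eqref{E:Thin} and \eqref{E:Limit} have unique weak solutions for bounded data and that these form an $L^1$-contraction. A \emph{solution} with integrable data is the resulting $L^1$-limit of weak solutions.

The basic example is
\begin{align}\label{E:Curved}
\Omega_\e(t)=\{y+r\nu(y,t)\mid y\in\Gamma(t),\ \e g_0(y,t)<r<\e g_1(y,t)\},
\end{align}
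where $\Gamma(t)$ is a smooth family of closed connected hypersurfaces with unit normal $\nu$, and $g_0,g_1$ are smooth with $g=g_1-g_0>0$. For this example and $m=1$, Miura proved convergence and error estimates in \cite{Miu17,Miu23}. For $m>1$ the limit equation was derived formally in \cite{MiGiLi18}, and its justification is recorded as open in \cite{Miu23,Miu26}. Our aim is to solve this problem, and at the same time to remove the assumptions that $\Gamma(t)$ is a smooth hypersurface and keeps its topology.

Let finite measures $\lambda_j$ converge to $\lambda$ weakly, that is, against $C_b(\R^n)$. We say that $h_j\in L^1(\lambda_j)$ converges \emph{strongly} to $h\in L^1(\lambda)$ if
\[
\int|h_j-\varphi|\,d\lambda_j\to\int|h-\varphi|\,d\lambda\quad\text{for all }\varphi\in C_b(\R^n).
\]
If $h\in C_b(\R^n)$, this means $\int|h_j-h|\,d\lambda_j\to0$. We work with \emph{admissible} families $(\Gamma,\Omega_\e)$, see Definition \ref{D:Adm}. Roughly, $\Gamma(t)$ is carried by a Lipschitz flow and is a Lipschitz manifold outside a closed null set, and $\Omega_\e(t)$ has neither bottlenecks nor excess volume near that set.

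\begin{theorem}\label{T:Main}
Let $m\geq1$ and let $(\Gamma,\Omega_\e)$ be admissible on $I$. Let $\rho^\e$ and $\eta$ be the solutions to \eqref{E:Thin} and \eqref{E:Limit} with nonnegative integrable initial data. If $\rho^\e(t_0)\to\eta(t_0)$ strongly as $\e\to0$, then $\rho^\e(t)\to\eta(t)$ strongly for every $t\in I$.
\end{theorem}

\begin{theorem}\label{T:Adm}
\begin{itemize}
\item[(a)] The family \eqref{E:Curved} is admissible.
\item[(b)] Let $S\subset\R^n\times[0,T]$ be any compact subanalytic set with $k$-dimensional slices $\Gamma(t)$, and let $\Omega_\e(t)$ be the interior of $\{\dist(\cdot,\Gamma(t))\leq\e\}$. There is a finite set $F$ such that $(\Gamma,\Omega_\e)$ is admissible, with constant $g$, on every compact interval in $[0,T]\setminus F$.
\end{itemize}
\end{theorem}

Part (b) contains all semialgebraic networks and foams, with no condition on the angles between the sheets.

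Next we let $\Gamma(t)$ degenerate at a time $t_*\in(0,T)$. We suppose that $(\Gamma,\Omega_\e)$ is admissible on each compact interval in $[0,T]\setminus\{t_*\}$ and assume the following. The notion of a chart, which is a local product structure of $\Omega_\e(t)$, is defined in Section \ref{SS:Thin}.
\begin{itemize}
\item[(S1)] As $(\e,t)\to(0,t_*)$, $\mu_t^\e$ converges weakly to a finite measure $\mu_{t_*}$ on $\Gamma(t_*)$. For $\mu_{t_*}$-a.e. $x$ there is a $C^2$ chart at $(x,t_*)$.
\item[(S2)] The functions $\rho^\e(t)\geq0$, $t\in[0,T]$, have total mass independent of $t$. On each of the above intervals, and locally in each of these charts, $\rho^\e$ solves \eqref{E:Thin} when $\e$ is small enough.
\end{itemize}
Thus near the singular set of $\Gamma(t_*)$ we only require that the volume is negligible and that mass is conserved. For instance, one may perform a surgery on $\Omega_\e(t_*)$ in a shrinking neighborhood of this set and redistribute the mass there at will.

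\begin{theorem}\label{T:Sing}
Assume \emph{(S1)} and \emph{(S2)}. Let $\eta$ be a solution to \eqref{E:Limit} on $[0,t_*)$ such that $\rho^\e(0)\to\eta(0)$ strongly and
\begin{align}\label{E:UI}
\lim_{M\to\infty}\limsup_{t\uparrow t_*}\int(\eta-M)_+\,d\mu_t=0.
\end{align}
Then $\eta$ has exactly one extension to $[0,T]$ which solves \eqref{E:Limit} on compact subintervals of $(t_*,T]$ and satisfies $\eta(t)\to\eta(t_*)$ strongly as $t\to t_*$. Moreover, $\rho^\e(t)\to\eta(t)$ strongly for every $t\in[0,T]$.
\end{theorem}

Condition \eqref{E:UI} is necessary for the existence of such an extension, as one sees by taking $\varphi$ constant in the definition of strong convergence. The theorem can be iterated over finitely many singular times. To verify \eqref{E:UI} we use the functional $\K_t$ defined in \eqref{E:K}, which equals $-\int(\bV\cdot\bH)u\,d\mu_t$ for a closed smooth submanifold with constant $g$, and the inequality
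\begin{align}\label{E:Lambda}
-\K_t(u)\leq\Lambda_1(t)\int|\nabla_\Gamma u|\,d\mu_t+\Lambda_0(t)\int u\,d\mu_t\quad\text{for all }u\geq0.
\end{align}

\begin{theorem}\label{T:Crit}
Condition \eqref{E:UI} holds for every solution in each of the following cases.
\begin{itemize}
\item[(a)] Inequality \eqref{E:Lambda} holds with $\Lambda_1\in L^2(0,t_*)$ and $\Lambda_0\in L^1(0,t_*)$.
\item[(b)] The weight $g$ is constant, and $\Gamma(t)$, $t<t_*$, is a smooth family of closed submanifolds which extends smoothly up to $t=t_*$ outside a finite set $Z$. With $\ell=\sqrt{t_*-t}$ and the second fundamental form $A$,
\begin{align}\label{E:TypeI}
\ell|A|+\ell|\bV|+\ell^2|\nabla_\Gamma\bV|\leq C,\qquad\Hm^k(\Gamma(t)\cap B_r(x))\leq Cr^k,
\end{align}
and the diameters of the components of $\Gamma(t)$ have a positive lower bound. If $m>1$, then also $|\bV||\bH|\leq C_\beta\dist(\cdot,Z)^{-2-\beta}$ for every $\beta>0$.
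\end{itemize}
\end{theorem}

This covers the collapse of edges in networks and all nondegenerate saddle points of level sets for every $m\geq1$, and isolated type I neckpinches of the mean curvature flow for $m=1$ (see Remark \ref{R:Ex}). The bound on the diameters cannot be dropped, since a component which carries mass and shrinks to a point violates \eqref{E:UI}. We do not know whether the last condition in (b) is needed.

Finally, we determine the rate of convergence for \eqref{E:Curved} on $I=[0,T]$. Let $Q_{\e,T}$ be the space-time domain and $\bar\eta$ the extension of $\eta$ which is constant along normal lines. Set
\[
\alpha=1\quad\text{if }1\leq m\leq3,\qquad\alpha=\frac{m+1}{2(m-1)}\quad\text{if }m>3.
\]

\begin{theorem}\label{T:Rate}
Let $\Omega_\e(t)$ be given by \eqref{E:Curved}, and let the initial data $\rho_0^\e$ and $\eta_0$ take values in $[0,M_0]$. Then
\begin{align}\label{E:Rate}
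\e^{-1/2}\bigl\|(\rho^\e)^{\frac{m+1}2}-\bar\eta^{\frac{m+1}2}\bigr\|_{L^2(Q_{\e,T})}\leq C\Bigl(\e^{-1/2}\|\rho_0^\e-\bar\eta_0\|_{L^2(\Omega_\e(0))}+\e^\alpha\Bigr),
\end{align}
where $C$ depends only on $m$, $M_0$, $T$, and the geometry. If $\bV\not\equiv0$, there are constant data $\rho_0^\e=\eta_0=\lambda_\e\in(0,1]$ for which the left-hand side is at least $c\e^\alpha$, $c>0$, for all small $\e$.
\end{theorem}

\subsection{Idea of the proofs}
The approximate solutions of \cite{Miu23} need several derivatives of $\eta$ and of $\Gamma(t)$. Neither is available here, so we argue by compactness and uniqueness.

Uniqueness is the first difficulty. A set with junctions cannot in general be followed along its normal velocity. In a frame moving with the junctions, \eqref{E:Limit} acquires a drift which is merely bounded and which competes with the degenerate diffusion at small densities. We build an entropy for a pair of solutions which ignores small densities and is almost homogeneous of degree one. All drift terms then combine into $\K_t$ applied to a uniformly small function. This gives the $L^1$-contraction for every $m$.

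For the convergence we do not analyze the junctions. Averaging $(\rho^\e)^m$ over balls of radius comparable to $\e$ gives functions on $\Gamma(t)$ which are bounded in the closure of the smooth ambient functions in $H^1$. Membership in this space is the continuity condition at the junctions, and the nonlinearity and the flux can be identified at regular points.

At a singular time we have no upper bound for $\rho^\e$ near the singularity, and for $m>1$ large values spread fast. We therefore prove only a local \emph{lower} bound: at regular points, $\rho^\e(t)$ cannot fall much below $\eta(s)$ if $s<t_*$ is well chosen and $t$ is near $t_*$. By \eqref{E:UI} this lower bound accounts for almost all of the mass, and so it is also an upper bound.

The error estimate comes from an $H^{-1}$-energy for the average in the thin direction. The main error term is the covariance of $\rho^\e$ and $(\rho^\e)^m$ across the film.

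\subsection{Literature overview}
For fixed thin domains the theory goes back to Hale and Raugel \cite{HalRau92}; see \cite{PrRiRy02} for neighborhoods of smooth manifolds. Linear problems near fixed singular sets were treated for graphs in \cite{FreWen93,KucZen01} and for open books in \cite{FreWen04,CorKuc19,Cor19}. The last two papers prove spectral convergence, which we do not address, for transversal sheets without corners. Averaging operators are a standard tool in these spectral problems. The Sobolev spaces that we use are those of \cite{BoBuSe97,Zhi02}.

For thin domains around moving sets, the closest works are \cite{Miu17,Miu23} on the heat equation and \cite{Miu26} on the $p$-Laplace equation, all in the geometry \eqref{E:Curved}. We identify the normal flux by a test function which vanishes on $\Gamma(t)$, an idea taken from \cite{Miu26}. To our knowledge, the thin-film limit around moving singular sets, and past a change of topology, is new also for $m=1$.

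Parabolic equations on evolving spaces are studied in \cite{AlElSt15}, and a fractional porous medium equation on a smooth evolving surface in \cite{AlpEll16}. Olshanskii and Reusken \cite{OlsReu26} prove well-posedness of the heat equation in bulk domains with Morse transitions. Our chain rule adapts the lemma of Alt and Luckhaus \cite{AltLuc83}, and our entropy for two solutions is modeled on the kinetic method of Chen and Perthame \cite{ChePer03}. For $L^1$- and $H^{-1}$-methods in fixed domains see \cite{Ott96,Vaz07}.

\subsection{Organization of this paper}
Section \ref{S:Pre} contains the definitions and the chain rule, and Section \ref{S:Est} the a priori estimates and well-posedness. Theorems \ref{T:Main} and \ref{T:Adm} are proved in Section \ref{S:Main}, Theorems \ref{T:Sing} and \ref{T:Crit} in Section \ref{S:Sing}, and Theorem \ref{T:Rate} in Section \ref{S:Rate}.

\section{Preliminaries}\label{S:Pre}

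\subsection{Moving set}
We treat $\Gamma(t)$ and the thin domain together by allowing $k=n$ in this subsection and in Section \ref{S:Est}.

\begin{definition}
A family of compact sets $X(t)\subset\R^n$, $t\in I$, with measures $\mu_t=g\Hm^k\llcorner X(t)$ is a \emph{regular moving set} of dimension $k$ if the following hold.
\begin{itemize}
\item[(R1)] There is a bounded Lipschitz vector field $w$ on $\R^n\times I$ whose flow $\Psi_t$, $\Psi_{t_0}=\mathrm{id}$, maps $X(t_0)$ onto $X(t)$. The Borel function $g$ lies between two positive constants, and $g(\Psi_t(y),t)$ is Lipschitz in $t$ uniformly in $y$.
\item[(R2)] $\Hm^k(X(t)\cap B_r(x))\leq Cr^k$ for all $x,r,t$, and $\Hm^k$-a.e. point of $X(t_0)$ has a neighborhood in $X(t_0)$ which is bi-Lipschitz equivalent to an open ball in $\R^k$.
\item[(R3)] If $m>2$, then $|\int w\cdot\nabla_X\varphi\,d\mu_t|\leq C\sup|\varphi|$ for all $t\in I$ and $\varphi\in C_c^\infty(\R^n)$.
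\end{itemize}
\end{definition}

Here $\nabla_X$ is the tangential gradient. We split $w=b+\bV$ into its tangential and normal parts, and use $\Psi_t$ to identify functions on $X(t)$ with functions on $X(t_0)$. Then $\mu_t$ becomes $a(\cdot,t)\Hm^k$, where $a$ lies between two positive constants and is Lipschitz in $t$, because $\Psi_t\circ\Psi_s^{-1}$ is $e^{C|t-s|}$-bi-Lipschitz. We set $f=\partial_ta/a$.

Let $H^1(X(t))$ be the completion of $C_c^\infty(\R^n)$ for $\int(u^2+|\nabla_Xu|^2)\,d\mu_t$. By (R2) it is a space of functions. It contains all Lipschitz functions, since their mollifications are bounded in it. Hence the usual chain rules hold, and $\Psi_t$ identifies it with $\W=H^1(X(t_0))$ with uniformly equivalent norms. We define
\begin{align}\label{E:K}
\K_t(u)=\int(fu+b\cdot\nabla_Xu)\,d\mu_t,\qquad u\in\W.
\end{align}
If $k=n$, then $\K_t(\varphi)=\frac d{dt}\int\varphi\,d\mu_t$ for $\varphi\in C_c^\infty(\R^n)$. If $m>2$, then (R3) and truncation give
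\begin{align}\label{E:KInf}
|\K_t(u)|\leq C\|u\|_{L^\infty},\qquad u\in\W\cap L^\infty.
\end{align}

By Rellich's theorem in countably many balls, bounded subsets of $\W$ are precompact in measure and thus in $L^{4/3}$. So $L^4$ embeds compactly in $\W'$, and dominated convergence yields:
\begin{itemize}
\item[(C)] If $h_j$ is bounded in $L^\infty(I;L^4)$, $h_j(t)\rightharpoonup h(t)$ for every $t$, and $u_j\rightharpoonup u$ in $L^2(I;\W)$, then $\iint h_ju_j\,d\mu_tdt\to\iint hu\,d\mu_tdt$.
\end{itemize}

\begin{definition}
A \emph{weak solution} on $X$ is a function $\eta\geq0$ with $\sup_t\|\eta(t)\|_{L^q}<\infty$ for all $q<\infty$ and $\eta^m\in L^2(I;\W)$ such that, for all $s<t$ in $I$ and $\varphi\in C_c^\infty(\R^{n+1})$,
\begin{align}\label{E:Weak}
\Bigl[\int\eta\varphi\,d\mu_\tau\Bigr]_s^t=\int_s^t\!\!\int\bigl(\eta\,\partial^\circ\varphi-\nabla_X\eta^m\cdot\nabla\varphi\bigr)\,d\mu_\tau d\tau.
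\end{align}
\end{definition}

For $k=n$ we have $\bV=0$, and this is the usual weak form of \eqref{E:Thin}. Weak solutions conserve mass and are weakly continuous in time.

\begin{lemma}\label{L:Pull}
The identity \eqref{E:Weak} is equivalent to $\partial_t(a\eta)=L$ in $L^2(I;\W')$, for the weakly continuous representative of $\eta$, where
\[
\langle L,\psi\rangle=-\int F\cdot\nabla_X\psi\,d\mu_t,\qquad F=\nabla_X\eta^m+\eta b.
\]
\end{lemma}

\begin{proof}
The integrand in \eqref{E:Weak} equals $\eta(\partial_t+w\cdot\nabla)\varphi-F\cdot\nabla_X\varphi$. For $\psi\in C_c^\infty(\R^n)$ let $\varphi_\delta$ be the mollification in $x$ of $\psi\circ\Psi_t^{-1}$. It is an allowed test function by a further mollification in $t$. Since $w$ is Lipschitz, $(\partial_t+w\cdot\nabla)\varphi_\delta=O(\delta)$ uniformly. Also $\varphi_\delta(t)$ converges weakly and boundedly in $H^1(X(t))$. Letting $\delta\to0$ gives the equation. For the converse, test it with $\varphi(\Psi_t,t)$.
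\end{proof}

\begin{lemma}[Chain rule]\label{L:Chain}
Let $\W$ be any Hilbert space continuously embedded in $L^2$ of a finite measure space, and let $a\geq0$ be bounded and uniformly Lipschitz in $t$. Let $\eta=(\eta_1,\dots,\eta_N)$ be weakly continuous in $L^2$ with $\partial_t(a\eta_i)=L_i\in L^2(I;\W')$. Let $S$ be convex and $C^1$ on a closed convex set containing the values of $\eta$, with $\sup_t\|S(\eta)\|_{L^1}<\infty$ and $\partial_iS(\eta)\in L^2(I;\W)$. Put $G_S(\sigma)=\sigma\cdot\nabla S(\sigma)-S(\sigma)$. Then for all $s<t$,
\[
\Bigl[\int aS(\eta)\Bigr]_s^t=\int_s^t\Bigl(\sum_i\langle L_i,\partial_iS(\eta)\rangle-\int G_S(\eta)\,\partial_ta\Bigr)d\tau.
\]
\end{lemma}

\begin{proof}
For $\tau<s$ freeze $a$ and $\eta$ at their values at $s$ and put $L_i=0$. Let a subscript $h$ denote evaluation at time $\tau-h$. Convexity gives
\[
aS(\eta)-a_hS(\eta_h)\leq\nabla S(\eta)\cdot(a\eta-a_h\eta_h)-(a-a_h)\bigl(\nabla S(\eta)\cdot\eta_h-S(\eta_h)\bigr).
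\]
Divide by $h$, integrate in space and over $\tau\in(s,t)$, and let $h\downarrow0$. The right-hand side converges to the asserted expression. The left-hand side is $h^{-1}\int_{t-h}^t\int aS(\eta)-\int aS(\eta)|_{\tau=s}$, so weak lower semicontinuity gives ``$\leq$''. Reversing time gives ``$\geq$''.
\end{proof}

\subsection{Moving thin domain}\label{SS:Thin}
A \emph{chart} at a point $(x_0,s_0)$ with $x_0\in\Gamma(s_0)$ consists of an open neighborhood $O\times I'$ of this point, an open ball $D\subset\R^k$, a bounded connected Lipschitz domain $\omega\subset\R^{n-k}$, and $\R^n$-valued Lipschitz maps $Y(y,t)$ and $N(y,z,t)$ on $D\times\omega\times I'$, such that $\Theta_\e=Y+\e N$ satisfies
\begin{gather*}
\Gamma(t)\cap O\subset Y(D,t)\subset\Gamma(t),\qquad\Omega_\e(t)\cap O\subset\Theta_\e(D\times\omega,t)\subset\Omega_\e(t),\\
|\Theta_\e(y,z,t)-\Theta_\e(y',z',t)|\geq c\,(|y-y'|+\e|z-z'|)
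\end{gather*}
for $t\in I'$ and all small $\e$. It is a \emph{$C^2$ chart} if $Y$ and $N$ have bounded continuous derivatives up to order two. Shrinking $I'$, we always fix a ball $D'\Subset D$ around the preimage of $x_0$ with $Y(D'\times I')\Subset O$.

\begin{definition}\label{D:Adm}
The family $(\Gamma,\Omega_\e)$ is \emph{admissible} on $I$ if $\Gamma$ is a regular moving set of dimension $k$, if for each small $\e$ the set $\Omega_\e(t)$ is the interior of a regular moving set of dimension $n$ with measure $\mu_t^\e$ (with constants that may depend on $\e$), and if the following hold with constants independent of $\e$.
\begin{itemize}
\item[(A1)] $\mu_t^\e\to\mu_t$ weakly for every $t\in I$.
\item[(A2)] $\frac d{dt}\int\varphi\,d\mu_t^\e\geq-C\int(\varphi+|\nabla\varphi|)\,d\mu_t^\e$ for $0\leq\varphi\in C_c^\infty(\R^n)$ and a.e. $t$.
\item[(A3)] There are $c_0>0$ and a bounded Lipschitz vector field $\xi$ on $\R^n\times I$ such that $B_{c_0\e}(x+\e\xi(x,t))\subset\Omega_\e(t)$ for all $x\in\Gamma(t)$, $t\in I$.
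\item[(A4)] There is a chart at $\mu_t\,dt$-a.e. point.
\end{itemize}
\end{definition}

In a chart, the matrix $(\partial_y\Theta_\e,\partial_zN)$ and its inverse are uniformly bounded. Let $j_\e$ be the modulus of its determinant. Then $j_\e=j+O(\e)$ with $j\geq c>0$, and $\mu_t^\e$ pulls back to $j_\e\,dy\,dz$. Testing (A1) with functions supported in $O$, we see that $\mu_t$ pulls back under $Y$ to $(\int_\omega j\,dz)\,dy$ on $D'$. For any function $u$,
\begin{align}\label{E:ChartGrad}
\partial_y(u\circ\Theta_\e)=(\partial_yY+\e\partial_yN)^T\,\nabla u\circ\Theta_\e,\qquad\partial_z(u\circ\Theta_\e)=\e\,(\partial_zN)^T\,\nabla u\circ\Theta_\e.
\end{align}
Since $\mu_t^\e$ is absolutely continuous, Lipschitz test functions are allowed in the weak form of \eqref{E:Thin}. In particular we can use any function whose pull-back is Lipschitz and vanishes for $y\notin D'$.

We write $r_\e=\rho^\e\circ\Theta_\e$. In (S2), $\rho^\e$ \emph{solves \eqref{E:Thin} locally in the chart} if $r_\e(t)$ is bounded in $L^q(D\times\omega)$ for each $q<\infty$, $r_\e^m\in L^2(I';H^1(D\times\omega))$, and the weak form holds on $I'$ for test functions with spatial support in $O$. No uniformity in $\e$ is required here.

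\section{A priori estimates and well-posedness}\label{S:Est}
Let $X$ be a regular moving set. In this section $\nabla$ stands for $\nabla_X$, and on $\{\eta>0\}$ we set $\nabla\eta=\nabla\eta^m/(m\eta^{m-1})$. Let $\eta$ be a weak solution. Lemma \ref{L:Chain} with $S(\sigma)=\sigma^{m+1}$ shows that $\int\eta^{m+1}d\mu_t$ is continuous in $t$. If $P''=\theta\geq0$ is bounded and has compact support in $(0,\infty)$, the lemma gives
\begin{align}\label{E:Scalar}
\Bigl[\int P(\eta)\,d\mu_\tau\Bigr]_s^t+m\int_s^t\!\!\int\theta(\eta)\eta^{m-1}|\nabla\eta|^2\,d\mu_\tau d\tau=-\int_s^t\K_\tau(G_P(\eta))\,d\tau,
\end{align}
since $G_P'(\sigma)=\sigma\theta(\sigma)$.

\begin{lemma}\label{L:Energy}
Let $q\geq\max\{2,m-1\}$ and assume \eqref{E:Lambda} on $X$ with $\Lambda_0,\Lambda_1\geq0$. With $c,C>0$ depending only on $q$ and $m$, every weak solution satisfies
\begin{align}\label{E:Energy}
\Bigl[\int\eta^q\,d\mu_\tau\Bigr]_s^t+c\int_s^t\!\!\int\bigl|\nabla\eta^{\frac{q+m-1}2}\bigr|^2d\mu_\tau d\tau\leq C\int_s^t\!\!\int\bigl(\Lambda_1^2\eta^{q+1-m}+\Lambda_0\eta^q\bigr)d\mu_\tau d\tau.
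\end{align}
\end{lemma}

\begin{proof}
In \eqref{E:Scalar} take $\theta=\sigma^{q-2}1_{[1/i,i]}$ and $P(0)=P'(0)=0$. Then $0\leq G_P\leq\sigma^q/q$ and
\[
\Lambda_1|\nabla G_P(\eta)|\leq\tfrac12\theta(\eta)\eta^{m-1}|\nabla\eta|^2+\tfrac12\Lambda_1^2\eta^{q+1-m}.
\]
Apply \eqref{E:Lambda} and let $i\to\infty$.
\end{proof}

\begin{theorem}\label{T:Contr}
Any two weak solutions satisfy $\int(\eta_1-\eta_2)_+\,d\mu_t\leq\int(\eta_1-\eta_2)_+\,d\mu_s$ for $s<t$.
\end{theorem}

\begin{proof}
Fix $\kappa\in(0,1/2)$. Since $\int_0d\zeta/\zeta=\infty$, there is a smooth nondecreasing $\vartheta$ which vanishes near $(-\infty,0]$, equals $1$ on $[\kappa,\infty)$, and satisfies $\zeta\vartheta'(\zeta)\leq\kappa$. Let $0<2\delta<\min\operatorname{supp}\vartheta$. Let $h'$ be a standard even mollifier supported in $[-\delta,\delta]$, with primitive $h$ increasing from $0$ to $1$. Then $\theta=\vartheta'*h'$ has integral one and compact support in $(0,2\kappa)$, and $\sigma\theta(\sigma)\leq2\kappa$. Below, $C$ does not depend on $\kappa$, $\vartheta$, or $\delta$.

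\emph{Step 1: small densities.} We claim that
\begin{align}\label{E:Small}
\int_s^t\!\!\int\theta(\eta_i)\eta_i^{m-1}|\nabla\eta_i|^2\,d\mu_\tau d\tau\leq C\kappa,\qquad i=1,2.
\end{align}
Use \eqref{E:Scalar} with $P''=\theta$, $P(0)=0$, and $P'(0)=-1$, so that $|P|,|G_P|\leq2\kappa$. For $m>2$ the claim follows from \eqref{E:KInf}. For $m\leq2$ we have $\sigma^{3-m}\theta(\sigma)\leq2\kappa$, so
\begin{align}\label{E:Young}
\theta(\eta_i)\eta_i|b||\nabla\eta_i|\leq\tfrac12\theta(\eta_i)\eta_i^{m-1}|\nabla\eta_i|^2+C\kappa,
\end{align}
and the claim follows from \eqref{E:K}.

\emph{Step 2: the entropy.} For $\sigma_1,\sigma_2\geq0$ let
\[
S(\sigma)=\int\vartheta(\zeta)h(\sigma_1-\zeta)h(\zeta-\sigma_2)\,d\zeta.
\]
Then $|S-(\sigma_1-\sigma_2)_+|\leq C\kappa$. The function $G_S$ is the derivative at $\lambda=1$ of
\[
\lambda^{-1}S(\lambda\sigma)=\int\vartheta(\lambda\zeta)h(\lambda(\sigma_1-\zeta))h(\lambda(\zeta-\sigma_2))\,d\zeta,
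\]
so $|G_S|\leq\kappa+2\delta\leq2\kappa$. Integration by parts in $\zeta$ gives
\[
\nabla^2S=B\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+\begin{pmatrix}R_1&0\\0&R_2\end{pmatrix},\quad B=\int\vartheta(\zeta)h'(\sigma_1-\zeta)h'(\zeta-\sigma_2)\,d\zeta,\quad|R_i|\leq\theta(\sigma_i).
\]
Here $0\leq B\leq C/\delta$, and $B$ vanishes unless $|\sigma_1-\sigma_2|\leq2\delta$ and $\sigma_1,\sigma_2\geq\frac12\min\operatorname{supp}\vartheta$. Thus $\partial_iS$ and $G_S$ are $C^1$ Lipschitz functions of $(\sigma_1^m,\sigma_2^m)$. Since $S+P(\sigma_1)+P(\sigma_2)$ and $P$ are convex, Lemma \ref{L:Chain} applies to $S$ by subtraction. With $F_i=\nabla\eta_i^m+\eta_ib$,
\begin{align}\label{E:Two}
\Bigl[\int S(\eta)\,d\mu_\tau\Bigr]_s^t=-\int_s^t\!\!\int\Bigl(B\,\nabla(\eta_1-\eta_2)\cdot(F_1-F_2)+\sum_iR_i\nabla\eta_i\cdot F_i+fG_S\Bigr)d\mu_\tau d\tau.
\end{align}

\emph{Step 3: conclusion.} Let $m\leq2$. Where $B\neq0$,
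\[
F_1-F_2=m\eta_1^{m-1}\nabla(\eta_1-\eta_2)+E,\qquad|E|\leq C_\vartheta\delta\,(1+|\nabla\eta_2^m|).
\]
By Young's inequality the first term contributes at most $C_\vartheta\delta$ to the right-hand side of \eqref{E:Two}. The other terms contribute at most $C\kappa$ by \eqref{E:Small} and \eqref{E:Young}.

Let $m>2$. As $\sum_i\eta_i\nabla\partial_iS(\eta)=\nabla G_S(\eta)$, the terms of \eqref{E:Two} containing $b$ or $f$ add up to $-\int_s^t\K_\tau(G_S(\eta))\,d\tau$, which is at most $C\kappa$ by \eqref{E:KInf}. The remaining terms are estimated as before with $b=0$.

In both cases the right-hand side of \eqref{E:Two} is at most $C\kappa+C_\vartheta\delta$. Let $\delta\to0$ and then $\kappa\to0$.
\end{proof}

\begin{theorem}
For each bounded $\eta_0\geq0$ there is a unique weak solution with $\eta(t_0)=\eta_0$.
\end{theorem}

\begin{proof}
For $\delta\in(0,1)$ let $\Phi_\delta(0)=0$ and $\Phi_\delta'(\sigma)=m\min\{\max\{\sigma,\delta\},1/\delta\}^{m-1}$. Given $\zeta\in L^2(I;L^2)$, put $d=\Phi_\delta'(\zeta)$. The Galerkin method gives a weakly continuous solution $\eta\in L^\infty(I;L^2)\cap L^2(I;\W)$ to the equation of Lemma \ref{L:Pull} with the linear flux $F=d\nabla\eta+\eta b$. For convex $P$ with bounded $P''$, Lemma \ref{L:Chain} gives
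\[
\frac d{dt}\int P(\eta)\,d\mu_t+\frac12\int P''(\eta)\,d\,|\nabla\eta|^2d\mu_t\leq C\int\Bigl(\frac{P''(\eta)\eta^2}d+|G_P(\eta)|\Bigr)d\mu_t.
\]
The choices $P=\sigma^2$ and $P=(\sigma_-)^2$ give uniqueness, a bound in $L^2(I;\W)$, and $\eta\geq0$. If $P''=\sigma^{q-2}1_{[1,M]}$ and $P(0)=P'(0)=0$, then $\sigma^2P''+G_P\leq C_q(1+P)$. Letting $M\to\infty$ we get a bound in $L^\infty(I;L^q)$ for all $q$. These bounds do not depend on $\zeta$, and $a\eta$ is equicontinuous in $\W'$. By (C) with $h_j=u_j$, the map $\zeta\mapsto\eta$ has precompact range in $L^2(I;L^2)$. It is continuous by uniqueness, so it has a fixed point $\eta_\delta$ by Schauder's theorem.

For the fixed point, $d\geq1$ on $\{\eta_\delta\geq1\}$, so the $L^q$-bounds do not depend on $\delta$. Hence $\Phi_\delta(\eta_\delta)-\eta_\delta^m\to0$ in $L^2$, and the choice $P'=\Phi_\delta$ bounds $\Phi_\delta(\eta_\delta)$ in $L^2(I;\W)$. Along a subsequence, $\eta_\delta(t)\rightharpoonup\eta(t)$ for every $t$ and $\Phi_\delta(\eta_\delta)$ converges weakly. By (C), $\iint(\eta_\delta^m-\eta^m)(\eta_\delta-\eta)\to0$. So $\eta_\delta\to\eta$ in $L^{m+1}$, and $\eta$ is a weak solution. Uniqueness follows from Theorem \ref{T:Contr}.
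\end{proof}

By Theorem \ref{T:Contr}, the solution map extends uniquely to an $L^1$-contraction on nonnegative integrable data. This defines the solutions used in the introduction.

\section{Proof of the thin-film limit}\label{S:Main}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Given $\gamma>0$, choose $0\leq\varphi_0\in C_b(\R^n)$ within $\gamma$ of $\eta(t_0)$ in $L^1(\mu_{t_0})$. For small $\e$ it is within $\gamma$ of $\rho^\e(t_0)$ in $L^1(\mu_{t_0}^\e)$. By contraction we may therefore assume that all initial data are restrictions of $\varphi_0$. By uniqueness it suffices to argue along subsequences. Put $u^\e=(\rho^\e)^m$.

\emph{Step 1: weak limits.} By (A2) with $\varphi=1$ near the domain and (A1) at $t_1$, the measures $\mu_t^\e$ are uniformly bounded. By (A2) and density, \eqref{E:Lambda} holds on the thin domain with constants independent of $\e$. Lemma \ref{L:Energy} and Gronwall's inequality give
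\begin{align}\label{E:Unif}
\sup_t\int(\rho^\e)^q\,d\mu_t^\e\leq C_q\quad(q<\infty),\qquad\int_I\!\int|\nabla u^\e|^2\,d\mu_t^\e dt\leq C.
\end{align}
Hence $\int\rho^\e\varphi\,d\mu_t^\e$ is equicontinuous in $t$ for smooth $\varphi$. Along a subsequence, $\rho^\e\mu_t^\e\rightharpoonup\eta(t)\mu_t$ for every $t$ and $\nabla u^\e\mu_t^\e dt\rightharpoonup J\mu_tdt$. Here $\eta$ now denotes the limit, which is bounded in every $L^q$ uniformly in $t$, and $J\in L^2(\mu_tdt)$. Moreover
\begin{align}\label{E:LimJ}
\Bigl[\int\eta\varphi\,d\mu_\tau\Bigr]_s^t=\int_s^t\!\!\int(\eta\,\partial_t\varphi-J\cdot\nabla\varphi)\,d\mu_\tau d\tau.
\end{align}

\emph{Step 2: averages over balls.} Let $U^\e(x,t)$ be the value at $x+\e\xi(x,t)$ of the mollification of $u^\e(t)$ at scale $c_0\e/2$. By (A3) it is a Lipschitz function of $x\in\Gamma(t)$, and
\[
|U^\e|^2+|\nabla_\Gamma U^\e|^2\leq C\e^{-n}\int_{\Omega_\e(t)\cap B_{C\e}(x)}\bigl(|u^\e|^2+|\nabla u^\e|^2\bigr).
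\]
By Fubini's theorem, the area bound in (R2), and \eqref{E:Unif}, $U^\e$ is bounded in $L^2(I;\W)$, where $\W=H^1(\Gamma(t_0))$. Let $U$ be a weak limit.

\emph{Step 3: the nonlinearity.} Fix a chart. All integrals in this step and the next are over $D'\times\omega\times I'$. For $y\in D'$, the number $U^\e(Y(y,t),t)$ is an average of $r_\e^m$ over $B_{C\e}(y)\times\omega$ with density at most $C\e^{-k}$. The Poincar\'e inequality on $\omega$, the translation estimate in $y$, and \eqref{E:ChartGrad} give
\[
\|r_\e^m-U^\e\circ Y\|_{L^2}\leq C\e.
\]
Let $r$ be a weak limit of $r_\e$ in $L^{m+1}$. For every $t$, $\int_\omega r_\e j_\e\,dz$ converges weakly in $L^2(D')$ to $(\eta\circ Y)\int_\omega j\,dz$. So it converges strongly in $L^2(I';H^1(D')')$, and the limit equals $\int_\omega rj\,dz$. Consequently
\[
\lim\int r_\e^{m+1}j=\lim\int(U^\e\circ Y)\,r_\e j_\e=\int(U\circ Y)\,rj.
\]
Since $r_\e^m\rightharpoonup U\circ Y$, we get $\int(r_\e^m-r^m)(r_\e-r)j\to0$. Hence $r_\e\to r$ in $L^{m+1}$ and $r^m=U\circ Y$. In particular $r$ does not depend on $z$, so $r=\eta\circ Y$. By (A4), $\eta^m=U\in L^2(I;\W)$.

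\emph{Step 4: the flux.} Let $\Xi$ be a weak $L^2$-limit of $\nabla u^\e\circ\Theta_\e$. Its average over $\omega$ with weight $j$ is $J\circ Y$. By \eqref{E:ChartGrad}, $(\partial_yY)^T\Xi=\partial_y(U\circ Y)$. So the tangential part of $J$ is $\nabla_\Gamma\eta^m$.

For the normal part, take $e\in C_c^\infty(D'\times I';\R^n)$ and the test function $\varphi_\e$ with $\varphi_\e\circ\Theta_\e=\e\,e\cdot N$. Define the bounded matrix $\Pi$ by $(\partial_yY)^T\Pi=0$ and $(\partial_zN)^T\Pi=(\partial_zN)^T$. By \eqref{E:ChartGrad},
\[
\nabla\varphi_\e\circ\Theta_\e=\Pi e+O(\e),\qquad\partial_t\varphi_\e\circ\Theta_\e=-\partial_tY\cdot\Pi e+O(\e).
\]
The weak form of \eqref{E:Thin} yields $\int(\Xi+r\,\partial_tY)\cdot\Pi e\,j=0$. By density this holds for all $e\in L^2(D'\times I';\R^n)$. If $e$ is normal to $\Gamma$, then $\Pi e=e$. The normal part of $\partial_tY$ is $\bV$ a.e., since $Y$ and $\Psi$ differ by a bi-Lipschitz change of variables which preserves $t$. Hence
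\[
J=\nabla_\Gamma\eta^m-\eta\bV,
\]
and \eqref{E:LimJ} shows that $\eta$ is the weak solution to \eqref{E:Limit}.

\emph{Step 5: convergence at every time.} Let $q=m+1$, $E_\e(t)=\int(\rho^\e)^qd\mu_t^\e$, and $E(t)=\int\eta^qd\mu_t$. By \eqref{E:Unif} with exponent $2q$, any weak limit of $(\rho^\e)^q\mu_t^\e dt$ has a density with respect to $\mu_tdt$. By Step 3 this density is $\eta^q$. By \eqref{E:Energy}, $E_\e(t)\leq E_\e(s)+C(t-s)$ for $s<t$. Averaging over $s\in(t-h,t)$ and using the continuity of $E$, we get $\limsup E_\e(t)\leq E(t)$ for $t>t_0$. Now use
\[
|\sigma-\tau|^q\leq C\bigl(\sigma^q-\tau^q-q\tau^{q-1}(\sigma-\tau)\bigr),\qquad\sigma,\tau\geq0.
\]
For $0\leq\varphi\in C_b(\R^n)$ it gives
\[
\limsup_{\e\to0}\int|\rho^\e-\varphi|^q\,d\mu_t^\e\leq C\int\bigl(\eta^q-\varphi^q-q\varphi^{q-1}(\eta-\varphi)\bigr)\,d\mu_t.
\]
Letting $\varphi\to\eta(t)$ in $L^q(\mu_t)$ proves strong convergence.
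\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Adm}]
(a) Both sets are smooth, hence regular. Parametrize $\Omega_\e(t)$ by $y+\e(g_0+zg)\nu$, where $z\in(0,1)$ and $y$ moves with the normal velocity. This gives (A1) and (A4). The time derivatives of this map and of the logarithm of its Jacobian are bounded uniformly in $\e$, which gives (A2). For (A3) extend $\xi=\frac12(g_0+g_1)\nu$.

(b) We use the standard finiteness properties of globally subanalytic sets \cite{DriMil96}, and the following theorem of Parusi\'nski \cite[Section 1]{Par94}. A compact subanalytic set $\Sigma$ has a finite subanalytic stratification, with skeleta $\Sigma^i$, such that every Lipschitz vector field tangent to the strata and defined on a compact set between $\Sigma^{i-1}$ and $\Sigma^i$ extends to such a field on $\Sigma$. The flow of such a field preserves the strata, by uniqueness for Lipschitz ODEs and induction on $i$.

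Suppose $\Sigma\subset\R^n\times\R^p$, and let $\Delta$ be the closure of the set of critical values of the projection to $\R^p$ restricted to the strata. It is subanalytic of dimension less than $p$. At a point of $\Sigma^i\setminus\Sigma^{i-1}$ we can prescribe any tangent vector, set the field to zero on $\Sigma^{i-1}$, and extend. Taking linear combinations with Lipschitz coefficients and a partition of unity, we can thus lift any constant vector of $\R^p$ to a Lipschitz field tangent to the strata, over a neighborhood of any compact subset of $\R^p\setminus\Delta$.

Apply this to $S$ with $p=1$, and to $\{(x,t,\e)\mid\dist(x,\Gamma(t))\leq\e\leq1\}$ with $p=2$. In the second case $\Delta\cap\{\e>0\}$ has dimension at most one, so it accumulates at only finitely many points of $\{\e=0\}$. Let $F$ consist of the corresponding times, the critical values of the first case, $0$, and $T$. On a compact interval in $[0,T]\setminus F$, lifting $\partial_t$ gives (R1) for $\Gamma(t)$ and, for small $\e$, for $X_\e(t)=\{\dist(\cdot,\Gamma(t))\leq\e\}$.

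Let $X$ be either of these families. By cell decomposition, $X(t)$ is, up to a closed null set, the disjoint union of a bounded number of $C^2$ graphs with bounded gradient over open subsets of coordinate planes, and these graphs form subanalytic families. This gives (R2). On a graph with parametrization $Y$, the integral of $\dv_X\zeta$ has the form $\sum_{i,l}\int A_{il}\,\partial_i(\zeta_l\circ Y)\,dy$ with bounded subanalytic $A_{il}$. On each coordinate line, $A_{il}$ is monotone on each of a uniformly bounded number of intervals. Integrating by parts on these intervals gives $|\int\dv_X\zeta\,d\mu_t|\leq C\sup|\zeta|$ for Lipschitz $\zeta$. The choice $\zeta=\varphi w$ gives (R3).

Condition (A3) holds with $\xi=0$. Normal coordinates, with $\omega$ the unit ball, give charts along the strata of $S$ of top dimension. This proves (A4) and the local convergence of $\mu_t^\e$ there, with $g=|\omega|$. By the uniformization theorem \cite[Theorem 0.1]{BieMil88}, $\Gamma(t)$ is an analytic image of a compact $k$-manifold. Its Minkowski content therefore equals its Hausdorff measure \cite[3.2.39]{Fed69}. So the total masses converge too, and (A1) follows.

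It remains to prove (A2). Fix $t$, $0\leq\varphi\in C_c^\infty(\R^n)$, and $d=\dist(\cdot,\Gamma(t))$. As $d^2-|x|^2$ is concave, $\Delta d^2\leq2n$ in distributions. Test this with $\varphi\,\theta(d)$, where $\theta$ is $1$ on $[0,\e']$, linear on $[\e',\e]$, and $0$ beyond. We get
\[
\int_{\{\e'<d\leq\e\}}\varphi\leq\frac{\e-\e'}{\e'}\int_{X_\e(t)}(n\varphi+\e|\nabla\varphi|).
\]
Let $\Psi$ be the flow of $\Gamma$ from $t$ to $t+h$. It is $e^{Ch}$-Lipschitz, so $X_\e(t+h)\supset\Psi(X_{\e'}(t))$ for $\e'=e^{-Ch}\e$. Changing variables and using the last inequality,
\[
\int_{X_\e(t+h)}\varphi\geq\int_{X_\e(t)}\varphi-Ch\int_{X_\e(t)}(\varphi+|\nabla\varphi|)-o(h),
\]
which is (A2).
\end{proof}

\section{Passage through a singular time}\label{S:Sing}

\subsection{A local lower bound}
For $\kappa>0$ let $P_\kappa(\sigma)=\int_\sigma^\infty(\kappa^m-\tau^m)_+\,d\tau$. This function is convex, bounded, positive on $[0,\kappa)$, and zero on $[\kappa,\infty)$.

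\begin{lemma}\label{L:Local}
Let $\rho^\e$ solve \eqref{E:Thin} locally in a $C^2$ chart. For $\chi\in H_0^1(D')$ and $s<t$ in $I'$,
\[
\Bigl[\int_{D'\times\omega}P_\kappa(r_\e)\chi^2j_\e\Bigr]_s^t+c\int_s^t\!\!\int_{D'\times\omega}\chi^2\bigl|\partial_y\min\{r_\e,\kappa\}^m\bigr|^2\leq C_\kappa(t-s)\|\chi\|_{H^1}^2,
\]
with constants independent of $\e$ and $\rho^\e$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is smooth. Let $\nabla$ denote the gradient in the physical variable. With $a=\chi^2j_\e$, the weak form reads
\[
\langle\partial_t(ar_\e),\psi\rangle=-\int(\nabla r_\e^m+r_\e\partial_t\Theta_\e)\cdot\nabla(\chi^2\psi)\,j_\e,\qquad\psi\in H^1(D'\times\omega).
\]
Apply Lemma \ref{L:Chain} with $S=P_\kappa$, so that $\psi=-v$ with $v=(\kappa^m-r_\e^m)_+$. Only the set $\{r_\e<\kappa\}$ contributes, and $|\nabla\chi|\leq C|\partial_y\chi|$. By Young's inequality the right-hand side is at most $-\frac12\int\chi^2|\nabla v|^2j_\e+C_\kappa\|\chi\|_{H^1}^2$. Finally, $G_{P_\kappa}$ is bounded and $|\partial_ta|\leq C\chi^2$.
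\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sing}]
By Theorem \ref{T:Main}, $\rho^\e(s)\to\eta(s)$ strongly for $s<t_*$. So in each $C^2$ chart of (S1) we have $r_\e(s)\to\eta\circ Y(s)$ in $L^1(D'\times\omega)$. By (S1) and a diagonal argument, $\mu_t\to\mu_{t_*}$ weakly as $t\to t_*$. We first prove that there is $\eta_*\in L^1(\mu_{t_*})$ with
\begin{align}\label{E:Claim}
\rho^\e(t)\to\eta_*\quad\text{strongly as }(\e,t)\to(0,t_*).
\end{align}

Choose countably many $C^2$ charts and compact sets $E_l\subset D_l'$ such that the sets $Y_l(E_l,t_*)$ are disjoint and exhaust $\mu_{t_*}$. Choose $\chi_l\in C_c^\infty(D_l')$ equal to $1$ on $E_l$. Let $\mathsf m$ be the total mass of $\eta$ and let $\gamma>0$. By \eqref{E:UI} there is $M$ such that, for any sufficiently large $L$, the functions $b_l(s)=\min\{\eta,M\}\circ Y_l(s)$ satisfy
\begin{align}\label{E:Most}
\sum_{l\leq L}\int_{E_l\times\omega}b_l(s)\,j_l\geq\mathsf m-\gamma\quad\text{for all $s<t_*$ close to }t_*.
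\end{align}
Fix such an $L$. Here and below $j_l$ is evaluated at $t_*$. It differs from $j_{l,\e}(t)$ by a factor $1+O(\e+|t-t_*|)$.

Letting $\e\to0$ in Lemma \ref{L:Local} with $\kappa=M$ shows that
\[
e(s)=1+\sum_{l\leq L}\|\chi_l\,\partial_yb_l(s)^m\|_{L^2}^2
\]
is integrable up to $t_*$. So there are times $s\uparrow t_*$ with $(t_*-s)e(s)\to0$. Let $h\in(0,\gamma)$ and let $\kappa$ be a positive multiple of $h$ with $\kappa+h\leq M$. Apply Lemma \ref{L:Local} from such a time $s$ with $\chi=\chi_l\,\theta(b_l(s)^m)$, where $\theta$ is Lipschitz, zero below $\kappa^m$, and one above $(\kappa+h)^m$. As $\e\to0$ the term at time $s$ tends to zero, since $P_\kappa(\eta\circ Y_l(s))\chi^2=0$. Hence
\[
\limsup_{\e\to0}\sup_{|t-t_*|\leq t_*-s}\bigl|\{(y,z)\in E_l\times\omega\mid b_l(s)\geq\kappa+h,\ r_{l,\e}(t)\leq\kappa-h\}\bigr|\leq C_{L,M,h}(t_*-s)e(s).
\]
The set where $b_l(s)-r_{l,\e}(t)>3h$ is covered by these finitely many sets. We can thus fix $s$ so that \eqref{E:Most} holds and
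\[
\sum_{l\leq L}\int_{E_l\times\omega}\bigl(b_l(s)-r_{l,\e}(t)\bigr)_+\,j_l\leq C\gamma
\]
for all $(\e,t)$ near $(0,t_*)$, where $C$ depends only on $\mu_{t_*}(\R^n)$.

For such $(\e,t)$ the sets $\Theta_{l,\e}(E_l\times\omega,t)$, $l\leq L$, are disjoint, and the total mass of $\rho^\e$ is at most $\mathsf m+\gamma$. Let $R_{\e,t}$ be the rest of $\Omega_\e(t)$. Using $|r-b|=r-b+2(b-r)_+$ and \eqref{E:Most}, we obtain
\[
\sum_{l\leq L}\int_{E_l\times\omega}|r_{l,\e}(t)-b_l(s)|\,j_l+\int_{R_{\e,t}}\rho^\e\,d\mu_t^\e\leq C\gamma.
\]
Since $\gamma$ is arbitrarily small and $L$ arbitrarily large, each $r_{l,\e}(t)$ is Cauchy in $L^1(E_l\times\omega)$ as $(\e,t)\to(0,t_*)$. The limits do not depend on $z$ and define $\eta_*$. The last estimate controls the mass in $R_{\e,t}$, and by (S1) the measure of $R_{\e,t}$ is small for large $L$. This proves \eqref{E:Claim}.

Now choose $0\leq\varphi_\gamma\in C_b(\R^n)$ within $\gamma$ of $\eta_*$ in $L^1(\mu_{t_*})$. By \eqref{E:Claim} there is $s_\gamma\in(t_*,t_*+\gamma)$ such that $\rho^\e(s_\gamma)$ is within $\gamma$ of $\varphi_\gamma$ in $L^1$ for small $\e$. Let $\rho^{\e,\gamma}$ and $\eta^\gamma$ be the solutions on $[s_\gamma,T]$ with initial value $\varphi_\gamma$. By contraction, $\rho^\e(t)$ stays within $\gamma$ of $\rho^{\e,\gamma}(t)$, and the latter converges strongly to $\eta^\gamma(t)$ by Theorem \ref{T:Main}. Since $L^1$-distances pass to strong limits,
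\[
\|\eta^\gamma(t)-\eta^{\gamma'}(t)\|_{L^1(\mu_t)}\leq\gamma+\gamma'.
\]
Thus $\eta^\gamma$ converges to a solution $\eta$ on $(t_*,T]$, and $\rho^\e(t)\to\eta(t)$ strongly. Put $\eta(t_*)=\eta_*$. By \eqref{E:Claim} and a diagonal argument, $\eta(t)\to\eta_*$ strongly as $t\to t_*$. The $L^1$-distance of two such extensions is nonincreasing on $(t_*,T]$ and tends to zero as $t\downarrow t_*$, so they coincide.
\end{proof}

\subsection{Absence of concentration}
\begin{proof}[Proof of Theorem \ref{T:Crit}]
By contraction it suffices to treat a dense set of data. In case (a), \eqref{E:Energy} and Gronwall's inequality bound $\int\eta^qd\mu_t$ up to $t_*$ for bounded data. The total measure stays bounded here, since $\frac d{dt}\mu_t(\R^n)=\K_t(1)\geq-\Lambda_0\mu_t(\R^n)$ is not needed beyond (S1), which already gives $\mu_t\to\mu_{t_*}$. This proves \eqref{E:UI}.

In case (b) we take $g=1$ and smooth positive data, so that $\eta$ is smooth and positive for $t<t_*$. Write $\nu_t=\eta\mu_t$. It is enough to show that $\eta(t)$ is bounded in $L^2$ away from $Z$ and that
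\begin{align}\label{E:NoAtom}
\lim_{r\to0}\limsup_{t\uparrow t_*}\nu_t(B_r(Z))=0.
\end{align}
By \eqref{E:TypeI} there is $c>0$ such that each intrinsic ball of radius $10c\ell$ in $\Gamma(t)$ is a graph with small gradient over its tangent plane. By the bound on the diameters, a minimizing geodesic of fixed positive length starts at each point $x\in\Gamma(t)$. The intrinsic balls $B_0,B_1,\dots$ of radius $c\ell$, centered on this geodesic at distances $0,c\ell,2c\ell,\dots$ from $x$, will be called a \emph{chain}. It has at least $c'/\ell$ members, each of measure comparable to $\ell^k$, and the doubled balls have bounded overlap.

\emph{The case $m>1$.} For $u\geq0$, the Poincar\'e inequality along a chain gives
\[
\int_{B_0}u\,d\mu_t\leq C\ell\int|\nabla_\Gamma u|\,d\mu_t+C\min_i\int_{B_i}u\,d\mu_t\leq C\ell\int(|\nabla_\Gamma u|+u)\,d\mu_t.
\]
Let $\beta>0$ be small and $R=\ell^{1-\beta}$. By the area bound, $\Gamma(t)\cap B_R(Z)$ is covered by $C\ell^{-k\beta}$ balls such as $B_0$. On this set $|\bV||\bH|\leq C\ell^{-2}$, and outside it $|\bV||\bH|\leq CR^{-2-\beta}\leq C\ell^{-2+\beta}$. So \eqref{E:Lambda} holds with
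\[
\Lambda_1=C\ell^{-1-k\beta},\qquad\Lambda_0=C\ell^{-2+\beta}.
\]
By \eqref{E:Energy} with $q=m+1$, the function $p=(\int\eta^{m+1}d\mu_t)^{(m-1)/(m+1)}$ satisfies $p'\leq C\Lambda_1^2+C\Lambda_0p$. As $\Lambda_0$ is integrable, $p\leq C\ell^{-2k\beta}$. We fix $\beta$ so small that
\[
\int(1+\eta^{m+1})\,d\mu_t\leq C\ell^{-1/4}.
\]
Let $\chi\geq0$ be smooth and zero near $Z$. Using \eqref{E:Limit} and $\eta\Delta_\Gamma\eta^m\leq\frac m{m+1}\Delta_\Gamma\eta^{m+1}$, we get $\frac d{dt}\int\eta^2\chi\,d\mu_t\leq C_\chi\ell^{-1/4}$. This gives the local $L^2$-bound. Next let $\chi_r$ be a standard cut-off between $B_r(Z)$ and $B_{2r}(Z)$. Then
\[
\frac d{dt}\int\chi_r\,d\nu_t=\int(\eta\,\bV\cdot\nabla\chi_r+\eta^m\Delta_\Gamma\chi_r)\,d\mu_t\leq C\ell^{-1/4}\Bigl(\frac1{r\ell}+\frac1{r^2}\Bigr).
\]
At the time when $\ell=r^2$, the Cauchy--Schwarz inequality gives $\int\chi_r\,d\nu_t\leq Cr^{k/2-1/4}$. From then on this integral grows by at most $Cr^{1/2}$. This proves \eqref{E:NoAtom}.

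\emph{The case $m=1$.} Away from $Z$, the interior $L^1$--$L^\infty$ estimate for linear parabolic equations bounds $\eta$. Let $p(x,s;t)$ be the probability measure on $\Gamma(t)$ obtained by starting \eqref{E:Limit} from $\delta_x$ at time $s$. For smooth $\varphi$ on $\R^n$,
\begin{align}\label{E:Gen}
\frac d{dt}\int\varphi\,dp=\int\bigl((\bV+\bH)\cdot\nabla\varphi+\operatorname{tr}_\Gamma\nabla^2\varphi\bigr)\,dp.
\end{align}
As $1/\ell$ is integrable, $p(x,s;t)$ and $\nu_t$ have weak limits $p(x,s;t_*)$ and $\nu_{t_*}$. Fix $z\in Z$ and put $h(x,s)=p(x,s;t_*)(\{z\})$. Since $\nu_{t_*}(\{z\})=\int h(\cdot,0)\,d\nu_0$, it suffices to show that $h=0$.

We have $h(x,s)=\int h(\cdot,t)\,dp(x,s;t)$. So $h$ is a smooth solution to $\partial^\circ h+\Delta_\Gamma h=0$, and $\sup h(\cdot,s)$ increases to some $\sigma\in[0,1]$ as $s\uparrow t_*$. By \eqref{E:Gen}, the second moment $M$ of $p(x,s;t)$ about $x$ satisfies $M'\leq2k+C\sqrt M/\ell$, hence $M\leq C\ell(s)^2$. Therefore
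\[
h(x,s)\leq C\ell(s)^2/|x-z|^2.
\]
Suppose $\sigma>0$. Then there is $R$ such that $\sigma-h\geq\sigma/2$ wherever $|x-z|\geq R\ell$.

Take $s$ near $t_*$, $x\in\Gamma(s)$, and a chain starting at $x$, with $\ell=\ell(s)$. Points which follow the normal velocity move by at most $C\ell$ before $t_*$. By the area bound, one of the first $N_R$ centers of the chain lies outside $B_{(R+C)\ell}(z)$, where $N_R$ does not depend on $x$ or $s$. So $\sigma-h\geq\sigma/2$ along the trajectory of that center. By \eqref{E:TypeI}, the balls of the chain remain graphs over fixed planes for a time $c''\ell^2$. After scaling by $\ell$, the nonnegative function $\sigma-h$ solves in these coordinates a backward uniformly parabolic equation in nondivergence form with bounded coefficients. Applying the Krylov--Safonov Harnack inequality \cite{KrySaf80} at most $N_R$ times, with time steps $c''\ell^2/(2N_R)$, we obtain $\sigma-h(x,s)\geq c_R\sigma$ with $c_R>0$ independent of $x$ and $s$. This contradicts the definition of $\sigma$.
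\end{proof}

\begin{remark}\label{R:Ex}
We give three examples, all with constant $g$.

(i) Let $\Gamma(t)$ be a network of curves. Suppose that $|w|$, the total curvature, and the number of edges stay bounded, and that the lengths of the components are bounded below. Then $|\K_t(u)|=|\int\dv_\Gamma(uw)\,d\mu_t|\leq C\sup|u|\leq C\|u\|_{W^{1,1}}$. So (a) applies, and edges may collapse.

(ii) Let $\Gamma(t)=\{\phi(\cdot,t)=0\}$ with $\phi$ smooth. Suppose that the only singular point is $(0,t_*)$, and that there $\partial_t\phi\neq0$ and $\nabla^2\phi$ is nondegenerate and indefinite. On $\Gamma(t)$ near $0$ we have $\ell\leq C|x|$ and $|\nabla\phi|\geq c|x|$. So $|A|+|\bV|\leq C/|x|$ and $|\nabla_\Gamma\bV|\leq C/|x|^2$. The Morse lemma with parameter gives the bounds on areas and diameters. So (b) applies for every $m\geq1$.

(iii) A type I mean curvature flow satisfies \eqref{E:TypeI}, by the derivative estimates and the monotonicity formula of \cite{Hui90}. So (b) applies for $m=1$ if the singular set is finite and no component shrinks to a point.
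\end{remark}

\section{Error estimate for a smooth hypersurface}\label{S:Rate}

\begin{proof}[Proof of Theorem \ref{T:Rate}]
We use the coordinates $x=y+\e(g_0+zg)\nu$, $z\in(0,1)$. In them $d\mu_t^\e=\mathcal J\,dz\,d\mu_t$ with $\mathcal J=1+O(\e)$. We write $\rho=\rho^\e$ and $\langle\cdot\rangle=\int_0^1\cdot\,dz$, and take $w=\bV$ on $\Gamma(t)$, so that $b=0$. The bounds \eqref{E:Unif} hold with constants depending on $M_0$. Lemma \ref{L:Energy} with $q=\max\{2,m-1\}$ also gives
\begin{align}\label{E:GradP}
\int_0^T\!\!\int|\nabla\rho^p|^2\,d\mu_t^\e dt\leq C,\qquad p=\max\Bigl\{\frac{m+1}2,m-1\Bigr\}=\frac{m+1}{2\alpha}.
\end{align}

\emph{Upper bound.} Put $M=\langle\rho\mathcal J\rangle$ and $U=\langle\rho^m\rangle$. Then $\nabla_\Gamma U$ differs from the tangential part of $\langle\nabla\rho^m\rangle$ by $O(\e)\langle|\nabla\rho^m|\rangle$. For smooth $\varphi$ on the moving surface, $\partial_t\bar\varphi-\overline{\partial^\circ\varphi}$ and $\nabla\bar\varphi-\overline{\nabla_\Gamma\varphi}$ are linear in $\nabla_\Gamma\varphi$ with coefficients of size $O(\e)$, see \cite[Section 2]{Miu23}. We test \eqref{E:Thin} with $\bar\varphi$ and subtract \eqref{E:Limit}. Set
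\[
e=M-\eta-c_\e\,a(\cdot,0)/a,
\]
with the constant $c_\e$ chosen so that $\int e\,d\mu_t=0$. We obtain
\[
\langle\partial_t(ae),\psi\rangle_{\W',\W}=-\int\bigl(\nabla_\Gamma(U-\eta^m)+\e E\bigr)\cdot\nabla_\Gamma\psi\,d\mu_t,\qquad\|E\|_{L^2(\mu_tdt)}\leq C.
\]
Also $|c_\e|+\|e(0)\|_{L^2}\leq C\delta_\e$, where $\delta_\e=\e+\e^{-1/2}\|\rho_0^\e-\bar\eta_0\|_{L^2(\Omega_\e(0))}$. Let
\[
\mathcal N(t)=\max_{\psi\in\W}\int(2e\psi-|\nabla_\Gamma\psi|^2)\,d\mu_t.
\]
Since the pulled-back Dirichlet form is smooth in $t$ and $ae\in H^1(0,T;\W')$, the function $\mathcal N$ is absolutely continuous. Inserting the maximizer $\psi$ in the equation gives
\[
\mathcal N'+2\int(U-\eta^m)\,e\,d\mu_t\leq C\mathcal N+\e^2\int|E|^2d\mu_t.
\]
Let $Q=\langle(\rho^m-\eta^m)(\rho-\eta)\rangle$, which is comparable to $\langle|\rho^{\frac{m+1}2}-\eta^{\frac{m+1}2}|^2\rangle$. Then
\[
(U-\eta^m)(\langle\rho\rangle-\eta)=Q-\mathcal C,\qquad\mathcal C=\langle\rho^{m+1}\rangle-\langle\rho^m\rangle\langle\rho\rangle.
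\]
Moreover, $|e-(\langle\rho\rangle-\eta)|\leq C(\e\langle\rho\rangle+|c_\e|)$ and $|U-\eta^m|^2\leq CQ\langle(\rho+\eta)^{m-1}\rangle$. Young's inequality and the $L^q$-bounds give
\[
\mathcal N'+\int Q\,d\mu_t\leq C\mathcal N+C\delta_\e^2+\int(\e^2|E|^2+2\mathcal C)\,d\mu_t.
\]
Finally, since $p\alpha=(m+1)/2$ and $\alpha\leq1$,
\begin{align*}
\mathcal C&=\frac12\iint\bigl(\rho^m(z)-\rho^m(z')\bigr)\bigl(\rho(z)-\rho(z')\bigr)\,dz\,dz'\\
&\leq C\iint|\rho^p(z)-\rho^p(z')|^{2\alpha}\,dz\,dz'\leq C\e^{2\alpha}\langle|\nabla\rho^p|\rangle^{2\alpha}.
\end{align*}
Now \eqref{E:GradP} and Gronwall's inequality prove \eqref{E:Rate}.

\emph{Lower bound.} Take the constant data $\lambda=1$ if $m\leq3$ and $\lambda=\e^{1/(m-1)}$ if $m>3$. Put $\tilde\rho=\rho/\lambda$, $\tilde\eta=\eta/\lambda$, and $D=\lambda^{m-1}$. The function $\tilde\eta$ solves \eqref{E:Limit} with the diffusion term multiplied by $D$. By the maximum principle it is a classical solution with $e^{-Ct}\leq\tilde\eta\leq e^{Ct}$, where $C$ does not depend on $\e$.

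Suppose that the left-hand side of \eqref{E:Rate} is $o(\e^\alpha)$ along a sequence. In both cases this means that $\tilde\rho^{\frac{m+1}2}-\tilde\eta^{\frac{m+1}2}=o(\e/D)$ in $L^2(\mu_t^\e dt)$. Since $\e/D\leq1$, H\"older's inequality gives
\begin{align}\label{E:Contra}
\|\tilde\rho-\tilde\eta\|_{L^1}=o(1),\qquad\|\tilde\rho^m-\tilde\eta^m\|_{L^1}=o(\e/D).
\end{align}
Let $V=\bV\cdot\nu$ and $\chi=\theta(t)V$, where $0\leq\theta\in C_c^\infty(0,T)$ and $\theta V\not\equiv0$. Let $\zeta(z)$ be smooth, zero near $0$, and one near $1$. The test function $\varphi=\e\chi\zeta$ satisfies
\[
\partial_t\varphi=-V\chi\zeta'/g+O(\e),\qquad\nabla\varphi=\chi\zeta'\nu/g+O(\e).
\]
Insert it in the weak form of \eqref{E:Thin}, divide by $\lambda$, and integrate by parts in $z$. Using \eqref{E:Unif} and $\langle\zeta''\rangle=0$, we find
\[
\int_0^T\!\!\int_{\Gamma(t)}V\chi\langle\tilde\rho\,\zeta'\rangle\,d\Hm^{n-1}dt=\frac D\e\int_0^T\!\!\int_{\Gamma(t)}\frac\chi g\bigl\langle(\tilde\rho^m-\tilde\eta^m)\zeta''\bigr\rangle\,d\Hm^{n-1}dt+O(\e/\lambda).
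\]
By \eqref{E:Contra} and $\e/\lambda\to0$, the right-hand side tends to zero. The left-hand side equals $\iint\theta V^2\tilde\eta+o(1)$, which stays above a positive constant. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlpEll16} A.~Alphonse and C.~M. Elliott. Well-posedness of a fractional porous medium equation on an evolving surface. {\em Nonlinear Anal.}, 137:3--42, 2016.

\bibitem{AlElSt15} A.~Alphonse, C.~M. Elliott, and B.~Stinner. An abstract framework for parabolic PDEs on evolving spaces. {\em Port. Math.}, 72(1):1--46, 2015.

\bibitem{AltLuc83} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. {\em Math. Z.}, 183:311--341, 1983.

\bibitem{BieMil88} E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 67:5--42, 1988.

\bibitem{BoBuSe97} G.~Bouchitt\'e, G.~Buttazzo, and P.~Seppecher. Energies with respect to a measure and applications to low dimensional structures. {\em Calc. Var. Partial Differential Equations}, 5:37--54, 1997.

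\bibitem{ChePer03} G.-Q. Chen and B.~Perthame. Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20:645--668, 2003.

\bibitem{Cor19} J.~E. Corbin. Convergence of spectra of uniformly fattened open book structures. {\em arXiv:1912.11336}, 2019.

\bibitem{CorKuc19} J.~E. Corbin and P.~Kuchment. Spectra of ``fattened'' open book structures. {\em arXiv:1908.06222}, 2019.

\bibitem{DriMil96} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. {\em Duke Math. J.}, 84:497--540, 1996.

\bibitem{Fed69} H.~Federer. {\em Geometric measure theory}. Springer, New York, 1969.

\bibitem{FreWen93} M.~Freidlin and A.~Wentzell. Diffusion processes on graphs and the averaging principle. {\em Ann. Probab.}, 21(4):2215--2245, 1993.

\bibitem{FreWen04} M.~Freidlin and A.~Wentzell. Diffusion processes on an open book and the averaging principle. {\em Stochastic Process. Appl.}, 113:101--126, 2004.

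\bibitem{HalRau92} J.~K. Hale and G.~Raugel. Reaction-diffusion equation on thin domains. {\em J. Math. Pures Appl. (9)}, 71(1):33--95, 1992.

\bibitem{Hui90} G.~Huisken. Asymptotic behavior for singularities of the mean curvature flow. {\em J. Differential Geom.}, 31:285--299, 1990.

\bibitem{KrySaf80} N.~V. Krylov and M.~V. Safonov. A certain property of solutions of parabolic equations with measurable coefficients. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem{KucZen01} P.~Kuchment and H.~Zeng. Convergence of spectra of mesoscopic systems collapsing onto a graph. {\em J. Math. Anal. Appl.}, 258:671--700, 2001.

\bibitem{Miu17} T.-H. Miura. Zero width limit of the heat equation on moving thin domains. {\em Interfaces Free Bound.}, 19(1):31--77, 2017.

\bibitem{Miu23} T.-H. Miura. Error estimate for classical solutions to the heat equation in a moving thin domain and its limit equation. {\em Interfaces Free Bound.}, 25, 2023.

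\bibitem{Miu26} T.-H. Miura. Thin-film limit of the parabolic $p$-Laplace equation in a moving thin domain. {\em arXiv:2601.09386}, 2026.

\bibitem{MiGiLi18} T.-H. Miura, Y.~Giga, and C.~Liu. An energetic variational approach for nonlinear diffusion equations in moving thin domains. {\em Adv. Math. Sci. Appl.}, 27(1):115--141, 2018.

\bibitem{OlsReu26} M.~Olshanskii and A.~Reusken. Well-posedness of the heat equation in domains with topological transitions. {\em arXiv:2603.05403}, 2026.

\bibitem{Ott96} F.~Otto. $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations. {\em J. Differential Equations}, 131:20--38, 1996.

\bibitem{Par94} A.~Parusi\'nski. Lipschitz stratification of subanalytic sets. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 27(6):661--696, 1994.

\bibitem{PrRiRy02} M.~Prizzi, M.~Rinaldi, and K.~P. Rybakowski. Curved thin domains and parabolic equations. {\em Studia Math.}, 151(2):109--140, 2002.

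\bibitem{Vaz07} J.~L. V\'azquez. {\em The porous medium equation: mathematical theory}. Oxford University Press, Oxford, 2007.

\bibitem{Zhi02} V.~V. Zhikov. Homogenization of elasticity problems on singular structures. {\em Izv. Math.}, 66:299--365, 2002.

\end{thebibliography}

\end{document}
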